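\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\fs}{{\mathrm{fs}}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\DeclareMathOperator{\stab}{STAB}
\DeclareMathOperator{\clique}{CLIQUE}
\DeclareMathOperator{\fra}{FRAC}
\DeclareMathOperator{\NB}{NB}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\maj}{maj}

\begin{document}

\title[SDP-Operator, Nearly Perfect Graphs and Antiwebs]{Lov\'asz-Schrijver SDP-operator,\\
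nearly perfect graphs and antiwebs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A graph is $\LS_+$-perfect if one round of the semidefinite operator $\LS_+$ of Lov\'asz and Schrijver
turns its edge relaxation into its stable set polytope. Bianchi, Escalante, Nasini and Tun\c{c}el
conjectured that every facet of such a polytope has a near-bipartite support, and proved this for
full-support-perfect graphs. We prove it for the much larger class of nearly perfect graphs, in which
the non-neighbours of each node induce a perfect graph. The stability number and the facet coefficients
are unrestricted, and $\LS_+$-perfection is replaced by a hypothesis on a single inequality: in any graph,
a nontrivial facet with nearly perfect support is valid for the $\LS_+$-relaxation if and only if it is a
joined antiweb inequality. We obtain the same conclusion for a class of facets with no condition on
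the support, and deduce that the only $\LS_+$-perfect partitionable graphs are antiwebs.
\end{abstract}

\maketitle

\section{Introduction}

Perfect graphs can be recognized from their stable set polytopes. Chv\'atal \cite{Chvatal} showed that a graph $G$
is perfect exactly when $\stab(G)$ is described by nonnegativity and clique inequalities.
Gr\"otschel, Lov\'asz and Schrijver \cite{GLS} showed that this happens exactly when $\stab(G)$ equals the
theta body of $G$, and so solved the maximum weight stable set problem on perfect graphs in polynomial time.

Lov\'asz and Schrijver \cite{LS91} later defined a tighter semidefinite relaxation $\LS_+(G)$, which is still tractable.
The graphs with $\LS_+(G)=\stab(G)$ are called \emph{$\LS_+$-perfect}. They include the \emph{near-bipartite} graphs,
in which the non-neighbours of each node induce a bipartite graph. Let $\NB(G)$ be the relaxation of $\stab(G)$ given by
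the facets of the stable set polytopes of the near-bipartite induced subgraphs of $G$. Then
\begin{equation}\label{sandwich}
\stab(G)\subseteq \LS_+(G)\subseteq \NB(G)
\end{equation}
for every graph $G$ (see \cite{LS91,BENT}). Bianchi, Escalante, Nasini and Tun\c{c}el proposed that these inclusions
account for all $\LS_+$-perfect graphs.

\begin{conjecture}[\cite{BENT}]\label{conj}
If $G$ is $\LS_+$-perfect, then $\stab(G)=\NB(G)$. Equivalently, an $\LS_+$-perfect graph whose stable set polytope has
a facet with full support is near-bipartite.
\end{conjecture}

Their main result concerns \emph{$\fs$-perfect} graphs, whose stable set polytope needs, besides nonnegativity and
clique inequalities, at most one further inequality, which has full support.

\begin{theorem}[\cite{BENT}]\label{thm:BENT}
An imperfect graph which is both $\fs$-perfect and $\LS_+$-perfect is the complete join of a minimally imperfect graph
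and a possibly empty complete graph.
\end{theorem}

Conjecture~\ref{conj} has also been verified for webs \cite{EN}, for line graphs \cite{ENW}, for all claw-free graphs
\cite{BENW}, and for some classes defined by clique cutsets \cite{Wagler}. These proofs rely on a known description of the facets, or
of the structure, of the graphs in the class, and use it to locate an induced subgraph that is known not to be $\LS_+$-perfect.

In this paper we prove Conjecture~\ref{conj} for \emph{nearly perfect} graphs, those in which the non-neighbours of each node induce
a perfect graph. (The term is the one used in \cite{BM}; it should not be confused with Shepherd's near-perfect graphs, which form a
subclass of the $\fs$-perfect graphs.) This class contains all $\fs$-perfect graphs, all near-bipartite graphs and all graphs with
stability number two. We use no prior description of its facets and no list of forbidden subgraphs.

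Our main result, Theorem~\ref{main}, also weakens the other hypothesis of Theorem~\ref{thm:BENT}. If just one full-support facet of a nearly
perfect graph $G$ is valid for $\LS_+(G)$, then $G$ is the complete join of a complete graph and prime antiwebs, and the facet is the
corresponding joined antiweb inequality. By \eqref{sandwich}, this contains Shepherd's description \cite{Shepherd} of the facets of
near-bipartite graphs. Theorem~\ref{main2} reaches the same conclusion for an arbitrary graph, provided that the facet lies in no halfspace $x_v\le x_u$
and the sum of its coefficients exceeds $5/2$ times its right-hand side. We do not settle Conjecture~\ref{conj} in full.

The proof compares two estimates of the total weight of the pairs of nodes that occur together in a vertex of the facet. Validity for $\LS_+(G)$
gives an upper bound. Linear independence of the vertices gives a lower bound. The two bounds coincide, and the equality case leaves only antiwebs.

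Section~\ref{sec:def} fixes the notation. Section~\ref{sec:roots} proves the lower bound and analyses its equality case.
Section~\ref{sec:main} derives the main results from a statement on the $\LS_+$-operator whose proof is deferred to Section~\ref{sec:LS}.
Section~\ref{sec:concl} gives consequences and describes what remains open.

\section{Further definitions and preliminary results}\label{sec:def}

\subsection{Graphs, facets and roots}

Let $G=(V,E)$ be a simple graph with $n$ nodes. For $U\subseteq V$, we write $G[U]$ for the induced subgraph, $\chi^U$ for the characteristic vector,
$\Gamma(U)$ for the set of nodes with a neighbour in $U$, and $f(U)=\sum_{u\in U}f_u$ for a vector $f$. The graph $G\ominus v$ arises from $G$ by
deleting $v$ and its neighbours. The polytope $\stab(G)$ is the convex hull of the characteristic vectors of the stable sets, and
\[
\clique(G)=\{x\ge 0:\ x(Q)\le 1 \text{ for every clique } Q\}.
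\]
We evaluate a function of $x$ at a stable set $S$ by substituting $x=\chi^S$.

A facet of $\stab(G)$ is \emph{nontrivial} if it is not given by a nonnegativity constraint. Such a facet is given by a unique inequality
$a^\top x\le 1$, with $a\ge 0$ rational, and we identify the facet with this inequality. Its \emph{support} is the subgraph induced by the
nodes with $a_v>0$. The same inequality is a facet of the stable set polytope of the support. If $a_v>0$ for all $v$, we speak of a
\emph{full-support facet of $G$}.

Given a full-support facet, we put $\ell(x)=1-a^\top x$. A \emph{root} is a stable set $S$ with $a(S)=1$. We denote by $\cR$ the family of
roots and by $\cR_v$ the family of roots containing $v$. The following fact is used throughout.

\begin{remark}\label{span}
The characteristic vectors of the roots span $\R^V$. Hence each node lies in a root, and an affine function vanishing at all roots is a multiple of $\ell$.
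\end{remark}

Two distinct nodes are \emph{linked} if some root contains both. Let $L(v)$ be the set of nodes linked to $v$, and let $L[v]=L(v)\cup\{v\}$.
The two quantities that we compare are
\[
P(a)=\sum_{v\in V}a_v\,a(L(v))\qquad\text{and}\qquad \Lambda(a)=\sum_{v\in V}a_v(1-a_v).
\]
The facet is \emph{separating} if $\cR_v\not\subseteq\cR_u$ whenever $u\ne v$.

\subsection{Antiwebs and nearly perfect graphs}

For $\alpha\ge2$ and $n\ge 2\alpha$, the \emph{antiweb} $A_n^\alpha$ has node set $\Z_n$, and two nodes are adjacent when their cyclic distance is at
least $\alpha$. It is \emph{prime} if $\gcd(n,\alpha)=1$. The odd holes $A_{2\alpha+1}^\alpha$ and the odd antiholes $A_{2k+1}^2$ are prime antiwebs.
The \emph{complete join} of disjoint graphs is obtained by adding all edges between different graphs. A \emph{joined antiweb} is the complete join of a
possibly empty complete graph $Q$ and $k\ge0$ prime antiwebs $A_i=A_{n_i}^{\alpha_i}$. Its \emph{joined antiweb inequality} is
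\[
x(V(Q))+\sum_{i=1}^k\frac1{\alpha_i}\,x(V(A_i))\le 1 .
\]
Joined antiwebs are near-bipartite, since the non-neighbours of $0$ in $A_n^\alpha$ are covered by the stable sets $\{1,\dots,\alpha-1\}$ and
$\{-1,\dots,-\alpha+1\}$.

Recall that $G$ is nearly perfect if $G\ominus v$ is perfect for every node $v$. This property passes to induced subgraphs.

\begin{remark}\label{fsnp}
Every $\fs$-perfect graph is nearly perfect.
\end{remark}

Indeed, if $G\ominus v$ is imperfect, then it has a nontrivial facet which is not a clique inequality. Lift this facet sequentially \cite{Padberg73} to
$G$, starting with $v$. The node $v$ receives the coefficient $0$, so the resulting facet is neither a clique inequality nor of full support.

\subsection{The $\LS_+$ operator}

A \emph{small clique} is a clique with one or two nodes. The edge relaxation $\fra(G)$ is the section $x_0=1$ of the cone
\[
C(G)=\{(x_0,x)\in\R\times\R^V:\ x\ge0,\ x(e)\le x_0 \text{ for every small clique } e\}.
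\]
Let $\e_0$ and $\e_v$, $v\in V$, be the unit vectors of $\R\times\R^V$. A point $x$ belongs to $\LS_+(G)$ if there is a symmetric positive
semidefinite matrix $Y$ with
\[
Y\e_0=\diag(Y)=(1,x),\qquad Y\e_v\in C(G),\qquad Y(\e_0-\e_v)\in C(G)\quad(v\in V).
\]
Padding $Y$ with zero rows and columns gives the next observation.

\begin{remark}\label{restrict}
The restriction to $U$ of an inequality valid for $\LS_+(G)$ is valid for $\LS_+(G[U])$. In particular, induced subgraphs of $\LS_+$-perfect graphs are
$\LS_+$-perfect.
\end{remark}

\section{Linked pairs in full-support facets}\label{sec:roots}

In this section $a^\top x\le1$ is a full-support facet of $G$. The operator $\LS_+$ plays no role yet.

For three sets, let $\maj(S,T,R)$ be the set of elements lying in at least two of them. The majority of three stable sets is stable, because any two of its
nodes lie together in one of the three sets. We call the facet \emph{tame} if, for every node $v$, the graph $G\ominus v$ is perfect or the family $\cR_v$
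is closed under $\maj$. Only the first alternative is needed for nearly perfect graphs. The second one serves for separating facets.

A \emph{transversal at $v$} is a subset of $L(v)$ which meets each root in $\cR_v$ in exactly one node.

\begin{lemma}\label{decomp}
If the facet is tame, then for each node $v$ there are weights $p_\pi\ge0$ on the transversals $\pi$ at $v$ such that
\[
\sum_{\pi\ni u}p_\pi=a_u\quad(u\in L(v))\qquad\text{and}\qquad \sum_\pi p_\pi=1-a_v .
\]
\end{lemma}

\begin{proof}
The last equation follows from the others by summing over $u\in S\setminus\{v\}$, for any $S\in\cR_v$.

Suppose that $G\ominus v$ is perfect. Then the maximum of $a^\top x$ over $\clique(G\ominus v)=\stab(G\ominus v)$ is $1-a_v$, and it is attained
at $S\setminus\{v\}$ for every $S\in\cR_v$. Take an optimal dual solution, that is, a fractional cover by cliques. By complementary slackness, each clique $Q$ of
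positive weight meets every root in $\cR_v$, and each $u\in L(v)$ is covered with total weight exactly $a_u$. The sets $Q\cap L(v)$ are the required transversals.

Suppose now that $\cR_v$ is closed under $\maj$. Divide $L(v)$ into classes according to the trace $\cR_u\cap\cR_v$. If the trace of $u$ is $\cR_v$,
put $p_{\{u\}}=a_u$. Otherwise let $A$ be the class of $u$, and choose $S,T\in\cR_v$ with $u\in S\setminus T$ and $|S\triangle T|$ minimum. For $R\in\cR_v$, the root
\[
\maj(S,T,R)=(S\cap T)\cup\bigl(R\cap(S\triangle T)\bigr)
\]
equals $S$ if $u\in R$ and equals $T$ if $u\notin R$, by minimality. It follows that
\begin{equation}\label{classes}
A=S\setminus T,\quad\text{and}\quad B=T\setminus S\ \text{ is the class with the complementary trace}.
\end{equation}
In particular $a(A)=a(B)$. For each such pair of classes $\{A,B\}$, all sets $\{i,j\}$ with $i\in A$ and $j\in B$ are transversals, and we put
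$p_{\{i,j\}}=a_ia_j/a(A)$.
\end{proof}

For a node $v$, consider the space of linear relations
\[
K_v=\{f\in\R^{L[v]}:\ f(S)=0\text{ for all }S\in\cR_v\}.
\]
It contains $g_\pi=\chi^\pi-\chi^{\{v\}}$ for every transversal $\pi$ at $v$. A family of roots $(S_v)_{v\in V}$ is an \emph{assignment} if the roots are
distinct and $v\in S_v$ for each $v$.

The next theorem is the lower bound. Its proof is a rank count in the spirit of Padberg \cite{Padberg74} and Lehman \cite{Lehman}. To handle arbitrary
coefficients, we carry out the count above each threshold and integrate.

\begin{theorem}\label{lower}
If the facet is tame, then $P(a)\ge2\Lambda(a)$. If equality holds, then
\begin{enumerate}
\item there are exactly $n$ roots, and so they are linearly independent;
\item $\dim K_v=|S_v|-1$ for every assignment $(S_v)_{v\in V}$ and every node $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\theta>0$ and $U\subseteq V$, put
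\[
V_\theta=\{u\in V: a_u>\theta\},\qquad m_\theta(U)=\sum_{u\in U}\min\{a_u,\theta\}.
\]
Let $M_v$ be the incidence matrix with rows $\cR_v$ and columns $L[v]$. Choose a column basis $B_v$ of $M_v$ greedily, in order of nonincreasing coefficient $a_u$,
and let $D_v=L[v]\setminus B_v$. Then $r_v(\theta)=|B_v\cap V_\theta|$ is the rank of the columns of $M_v$ in $V_\theta$. Moreover, $|D_v|=\dim K_v$, and a vector of $K_v$
is determined by its restriction to $D_v$.

For any two nodes,
\[
a_ua_v=\int_0^{\min\{a_u,a_v\}}\bigl((a_u-\theta)+(a_v-\theta)\bigr)\,d\theta .
\]
Summing over the linked pairs gives
\[
\tfrac12P(a)=\sum_{v}\int_0^{a_v}(a_v-\theta)\bigl(r_v(\theta)+|D_v\cap V_\theta|-1\bigr)\,d\theta .
\]
The derivative of $\theta\mapsto m_\theta(D_v)$ is $|D_v\cap V_\theta|$ except at finitely many points. Integrating the middle term by parts, we obtain
\begin{equation}\label{integral}
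\tfrac12P(a)=\int_0^\infty\sum_{v\in V_\theta}\Bigl((a_v-\theta)\,r_v(\theta)+m_\theta(D_v)\Bigr)d\theta-\tfrac12\sum_v a_v^2 .
\end{equation}

By Remark~\ref{span}, there is a family $\cB_\theta$ of $|V_\theta|$ roots whose incidence matrix on the columns $V_\theta$ is nonsingular. A nonzero term of its determinant
lets us write $\cB_\theta=\{S_v^\theta: v\in V_\theta\}$ with $v\in S_v^\theta$. We make these choices depend only on the set $V_\theta$. The members of $\cB_\theta$ containing $v$
are rows of $M_v$ which are independent on $V_\theta$. Thus
\begin{equation}\label{rank}
r_v(\theta)\ge|\cB_\theta\cap\cR_v|,
\end{equation}
and, since every root has weight $1$,
\begin{equation}\label{ranksum}
\sum_{v\in V_\theta}(a_v-\theta)\,r_v(\theta)\ \ge\ \sum_{S\in\cB_\theta}\ \sum_{v\in S\cap V_\theta}(a_v-\theta)
\ =\ \sum_{v\in V_\theta}\bigl(1-m_\theta(S_v^\theta)\bigr).
\end{equation}

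\begin{claim}\label{nullity}
If $v\in V_\theta$ and $S\in\cR_v$, then $m_\theta(D_v)\ge m_\theta(S)-\theta$.
\end{claim}

\begin{proof}
Take the weights $p_\pi$ of Lemma~\ref{decomp}. Select each $y\in S\setminus\{v\}$ with probability $\min\{1,a_y/\theta\}$. For each selected $y$, draw one transversal $\pi\ni y$,
with probabilities $p_\pi/a_y$. Let $N$ be the number of selected nodes, and let $W$ consist of $v$ and the nodes of the transversals drawn.

The vectors $g_\pi$ of the transversals drawn restrict to distinct unit vectors on $S\setminus\{v\}$. So they span an $N$-dimensional subspace of $K_v$, supported on $W$. Restriction to
$D_v$ is injective on $K_v$, and therefore $N\le|D_v\cap W|$.

A transversal $\pi$ has exactly one node in $S$, so it is drawn with probability at most $p_\pi/\theta$. Hence a node $u\in L(v)$ lies in $W$ with probability at most
$\min\{1,a_u/\theta\}$. This bound also holds for $u=v$, as $a_v>\theta$. Taking expectations and multiplying by $\theta$, we get
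$m_\theta(S\setminus\{v\})\le m_\theta(D_v)$, which is the claim.
\end{proof}

We substitute \eqref{ranksum}, and Claim~\ref{nullity} with $S=S_v^\theta$, into \eqref{integral}. The terms $m_\theta(S_v^\theta)$ cancel, and
\[
\tfrac12P(a)\ge\sum_v\int_0^{a_v}(1-\theta)\,d\theta-\tfrac12\sum_va_v^2=\Lambda(a).
\]

Assume that equality holds. On the interval $0<\theta<\min_va_v$ we have $V_\theta=V$. There we may take for $\cB_\theta$ any basis $\cB$ of $\R^V$ consisting of roots, with any
assignment formed by its members. Both \eqref{rank} and the claim must be tight on this interval.

Tightness in \eqref{rank} says that $|\cB\cap\cR_v|$ is the rank of $M_v$, so it does not depend on $\cB$. If there were a root $T\notin\cB$, we could exchange it for some $S\in\cB$ and get
another basis. Then $S$ and $T$ would contain the same nodes, which is absurd. This proves (1). In particular, every assignment is formed by the members of $\cB=\cR$. Tightness in the claim
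reads $\theta|D_v|=\theta(|S_v|-1)$, which proves (2).
\end{proof}

We say that the facet is \emph{irreducible} if every nonempty proper subset $U$ of $V$ contains fewer than $|U|$ roots.

\begin{lemma}\label{equality}
Let $n\ge2$, and let the facet be tame and irreducible, with $P(a)=2\Lambda(a)$.
\begin{enumerate}
\item The graph of linked pairs is connected, every node lies in at least two roots, all roots have the same size $\alpha\ge2$, and $a_v=1/\alpha$ for all $v$.
\item For each $v$, every node of $L(v)$ lies in exactly one transversal at $v$. If $f\in\R^{L(v)}$ and $f(S\setminus\{v\})$ is the same for all $S\in\cR_v$, then $f$ is constant on each
transversal at $v$.
\item If $\{i,j\}$ is a transversal at $v$ of size two, then there are $S,T\in\cR_v$ with $S\setminus T=\{i\}$ and $T\setminus S=\{j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{lower}, there are exactly $n$ roots.

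(1) If $V$ split into two nonempty parts with no linked pair across, then one part $U$ would contain at least $|U|$ roots. If $v$ lay in only one root, then $V\setminus\{v\}$ would contain
$n-1$ roots. Irreducibility excludes both. It also shows that any $k$ roots, $0<k<n$, cover at least $k+1$ nodes. By Hall's theorem, for every $v$ and every $S\in\cR_v$ there is an assignment
with $S_v=S$. So all roots in $\cR_v$ have size $\dim K_v+1$. By connectivity, all roots have the same size $\alpha\ge2$, and Remark~\ref{span} gives $a_v=1/\alpha$.

(2) Fix $S\in\cR_v$. By Lemma~\ref{decomp}, each $y\in S\setminus\{v\}$ lies in some transversal $\pi$, and $g_\pi$ restricts to the unit vector of $y$ on $S\setminus\{v\}$. So the restriction
$K_v\to\R^{S\setminus\{v\}}$ is onto. Both spaces have dimension $\alpha-1$, so it is a bijection. Hence $\pi$ is determined by $y$, and the vectors $g_\pi$ span $K_v$. As every node of $L(v)$
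lies in some $S\in\cR_v$, the first assertion follows. A vector $f$ as in the second assertion extends to a vector of $K_v$ by a suitable choice of $f_v$. It is therefore a linear combination of the
characteristic vectors of the transversals, which are disjoint.

(3) Suppose that $\cR_v$ is closed under $\maj$. The classes $A\ni i$ and $B\ni j$ have complementary traces, and each pair with one node in $A$ and one in $B$ is a transversal. By (2), $A=\{i\}$ and
$B=\{j\}$, and \eqref{classes} gives the result.

Suppose now that $G\ominus v$ is perfect. The sets $R\setminus\{v\}$, $R\in\cR_v$, are the vertices of a face of $\stab(G\ominus v)=\clique(G\ominus v)$. This face is a simplex, as the roots are
independent. Hence, for each $R\in\cR_v$, some defining inequality of $\clique(G\ominus v)$ is strict at $R$ and tight at all other members of $\cR_v$. If it is $x(Q)\le1$, put $Q_R=Q\cap L(v)$.
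If it is $x_u\ge0$, put $Q_R=\pi\setminus\{u\}$, where $\pi$ is the transversal containing $u$. In both cases $Q_R$ is disjoint from $R$ and meets every other member of $\cR_v$ exactly once.

For $u\in L(v)$, define
\[
f^u=\chi^{\{u\}}+\sum_{R\in\cR_u\cap\cR_v}\chi^{Q_R}.
\]
Then $f^u(S\setminus\{v\})=|\cR_u\cap\cR_v|$ for every $S\in\cR_v$, so $f^u_i=f^u_j$ by (2). We have $f^j_j=1$, and hence $f^j_i=1$. Every $R\in\cR_v$ with $i\in Q_R$ misses $i$ and thus contains $j$.
So exactly one $T\in\cR_v$ has $i\in Q_T$, and $T\cap\{i,j\}=\{j\}$. Symmetrically, exactly one $S\in\cR_v$ has $j\in Q_S$, and $S\cap\{i,j\}=\{i\}$. For $u\in L(v)\setminus\{i,j\}$, the equation
$f^u_i=f^u_j$ now says that $u\in T$ if and only if $u\in S$.
\end{proof}

For separating facets, the lower bound follows from a weighted form of Hajnal's lemma \cite{Hajnal}.

\begin{lemma}\label{hajnal}
If the facet is separating, then $a(L(v))\ge2(1-a_v)$ for every node $v$. Hence $P(a)\ge2\Lambda(a)$, and in case of equality the facet is tame.
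\end{lemma}

\begin{proof}
For a nonempty family $\cF$ of roots with union $U$ and intersection $I$, put $\eta(\cF)=a(U)+a(I)$. For any root $S$, the set $I\cup(S\cap U)$ is stable, so its weight is at most $a(S)$. This means
$a(I\setminus S)\le a(S\setminus U)$, that is, $\eta(\cF\cup\{S\})\ge\eta(\cF)$. A single root has $\eta=2$. As the facet is separating, the intersection of $\cR_v$ is $\{v\}$, and thus
$a(L(v))+2a_v=\eta(\cR_v)\ge2$.

If $P(a)=2\Lambda(a)$, then $\eta(\cR_v)=2$ for all $v$, and so $\eta(\{S,T,R\})=2$ for all $S,T,R\in\cR_v$. From
\[
\chi^S+\chi^T+\chi^R=\chi^{S\cup T\cup R}+\chi^{S\cap T\cap R}+\chi^{\maj(S,T,R)}
\]
we see that the stable set $\maj(S,T,R)$ has weight $1$.
\end{proof}

\section{The conjecture on nearly perfect graphs}\label{sec:main}

A \emph{simple certificate} for a full-support facet is an identity
\begin{equation}\label{cert}
\ell(1-\ell)=\sum_{v,e}\lambda_{v,e}\,x_v\bigl(1-x(e)\bigr)+\sum_{\{u,v\}}\nu_{uv}\,x_ux_v ,\qquad\lambda,\nu\ge0,
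\end{equation}
which holds at all stable sets. Here $v$ ranges over $V$, $e$ over the small cliques of $G\ominus v$, and $\{u,v\}$ over the pairs of distinct nonadjacent nodes. A pair $(v,e)$ is \emph{active} if
$\lambda_{v,e}>0$. All terms on the right are nonnegative at stable sets, so they all vanish at the roots. Thus $e$ meets every root in $\cR_v$ when $(v,e)$ is active, and $\nu_{uv}=0$ when $u$ and $v$ are linked.

The following theorem carries the information that we need about the operator. It is proved in Section~\ref{sec:LS}.

\begin{theorem}\label{simple}
Let $G$ be different from $K_1$, $K_2$ and the odd cycles, and let $a^\top x\le1$ be a full-support facet of $G$ which is valid for $\LS_+(G)$. Suppose that
\begin{enumerate}
\item the facet is tame, or
\item the facet is separating and $a(V)>5/2$.
\end{enumerate}
Then it has a simple certificate.
\end{theorem}

A simple certificate gives the upper bound that matches Theorem~\ref{lower}.

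\begin{lemma}\label{upper}
Suppose that a full-support facet has a simple certificate. Then:
\begin{enumerate}
\item $\sum_e\lambda_{v,e}=a_v(1-a_v)$ for every node $v$;
\item for distinct nonadjacent nodes $u,v$, there is an active pair $(v,e)$ with $u\in e$ or an active pair $(u,e)$ with $v\in e$;
\item $P(a)\le2\Lambda(a)$. If equality holds, then $e$ is a transversal at $v$ of size two for every active pair $(v,e)$, and any two distinct nonadjacent nodes are linked.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluating \eqref{cert} at $\{v\}$ gives (1). Put $w_{vu}=\sum_{e\ni u}\lambda_{v,e}$. Evaluating at a stable set $\{u,v\}$ and using (1), we get
\[
w_{vu}+w_{uv}=2a_ua_v+\nu_{uv},
\]
which gives (2). Summing this equation over the linked pairs yields
\[
P(a)=\sum_{v,e}\lambda_{v,e}\,|e\cap L(v)|\le2\sum_{v,e}\lambda_{v,e}=2\Lambda(a).
\]
Equality forces $|e\cap L(v)|=2$ for every active pair. Then $e$ is an edge inside $L(v)$ meeting all roots in $\cR_v$, so it is a transversal. The last assertion now follows from (2).
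\end{proof}

\begin{lemma}\label{irreducible}
Let $n\ge2$. If a full-support facet of $G$ is tame and irreducible and has a simple certificate, then $G$ is a prime antiweb $A_n^\alpha$ and $a_v=1/\alpha$ for all $v$.
\end{lemma}

\begin{proof}
By Theorem~\ref{lower} and Lemma~\ref{upper}, $P(a)=2\Lambda(a)$. So there are $n$ linearly independent roots, and Lemma~\ref{equality} applies.

Call an edge $e=\{i,j\}$ active if some pair $(v,e)$ is active. By Lemma~\ref{equality}(3), there are then roots $S,T\in\cR_v$ with $\chi^S-\chi^T=\chi^{\{i\}}-\chi^{\{j\}}$. By independence, $\{S,T\}$ depends
only on $e$. Hence the set $C_e=S\cap T$, of size $\alpha-1$, contains every $v$ for which $(v,e)$ is active. Let $H$ be the graph with vertex set $\cR$ which has, for each active edge $e$, the edge $ST$
with \emph{label} $e$. Let $H_v$ be the subgraph of $H$ induced by $\cR_v$.

\begin{claim}\label{edges}
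The graph $H$ has exactly $n$ edges.
\end{claim}

\begin{proof}
We evaluate \eqref{cert} at $C_e$. The left side is $\frac1\alpha(1-\frac1\alpha)$, and the $\nu$-terms vanish. If $(v,e')$ is active and $v\in C_e$, then $e'$ meets both $S$ and $T$, so it misses $C_e$ exactly
when $e'=e$. Thus $\sum_v\lambda_{v,e}=\frac1\alpha(1-\frac1\alpha)$ for each active edge $e$. By Lemma~\ref{upper}(1), the sum of all $\lambda_{v,e}$ is $n$ times this number.
\end{proof}

\begin{claim}\label{trees}
Each label in $H_v$ is contained in a transversal at $v$, and $H_v$ is a tree.
\end{claim}

\begin{proof}
Let $ST$ be an edge of $H_v$ with $S\setminus T=\{i\}$ and $T\setminus S=\{j\}$. The transversal containing $i$ misses $S\cap T$ and meets $T$, so it contains $j$.

Suppose that $H_v$ has a cycle, and orient it. The vectors $\chi^T-\chi^S$ of its arcs add up to zero. Transversals are disjoint, so the arcs whose labels lie in a given transversal also add up to zero.
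As the roots are independent, no nonempty proper subset of the arcs does so. Hence all labels of the cycle lie in one transversal $\pi$. The roots on the cycle then agree outside $\pi$, and they use at least three
different nodes of $\pi$. Let $e$ be a label of the cycle and let $(v',e)$ be active. All these roots contain $C_e$, and so $v'$, but one of them misses $e$. This is a contradiction.

So each $H_v$ is a forest. The edge with label $e$ belongs to $H_v$ exactly when $v\in C_e$. Therefore, by Claim~\ref{edges},
\[
\sum_v|E(H_v)|=n(\alpha-1)=\sum_v\bigl(|\cR_v|-1\bigr),
\]
and each of these forests is a tree.
\end{proof}

The trees $H_u$ and $H_v$ intersect when $u$ and $v$ are linked, so $H$ is connected. If a root $S$ had a single neighbour $T$ in $H$, with $S\setminus T=\{i\}$, then $S$ would be isolated in the tree $H_i$,
which has at least two vertices. So $H$ has minimum degree at least two. By Claim~\ref{edges}, $H$ is a cycle. Each $H_v$ is a path on this cycle which omits at least one root.

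\begin{claim}\label{nonnested}
The facet is separating.
\end{claim}

\begin{proof}
Suppose that $\cR_u\subseteq\cR_v$ with $u\ne v$. No neighbour of $v$ is linked to $u$, so there is no active pair $(u,e)$ with $v\in e$. By Lemma~\ref{upper}(2), there is an active pair $(v,e)$ with $u\in e$,
and $e$ is the unique transversal at $v$ containing $u$. Two edges of $H$ leave $\cR_u$. Each has the form $ST$ with $S\setminus T=\{u\}$, and it lies in $H_v$ because $v\in S\setminus\{u\}$.
By Claim~\ref{trees}, both edges have the label $e$. This is impossible, as labels are distinct.
\end{proof}

Write the roots as $S_k$, $k\in\Z_n$, in their order on $H$. Exactly one node enters at each step from $S_{k-1}$ to $S_k$, and every node enters exactly once. We give the name $k$ to the node entering at $S_k$.
Then $\cR_k=\{S_k,\dots,S_{k+t_k-1}\}$ for some $t_k$. Claim~\ref{nonnested} gives $t_{k+1}\ge t_k$ for all $k\in\Z_n$, so the $t_k$ are equal. Their sum is $n\alpha$, so they equal $\alpha$.

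Thus two distinct nodes are linked exactly when their cyclic distance is less than $\alpha$. By Lemma~\ref{upper}(3), all other pairs are edges. The label $\{k-\alpha,k\}$ is an edge, which gives $n\ge2\alpha$, and so
$G=A_n^\alpha$. Finally, suppose that $d=\gcd(n,\alpha)>1$, and let $\zeta$ be a primitive $d$-th root of unity. Then the vector $(\zeta^k)_{k\in\Z_n}$ sums to zero over every $S_j$, contrary to Remark~\ref{span}.
\end{proof}

\begin{theorem}\label{tame}
Suppose that a tame full-support facet of $G$ has a simple certificate. Then $G$ is a joined antiweb, the facet is its joined antiweb inequality, and there are exactly $n$ roots.
\end{theorem}

\begin{proof}
As before, $P(a)=2\Lambda(a)$, and there are exactly $n$ roots, which are independent. We use induction on $n$.

Call a nonempty set $U\subseteq V$ \emph{saturated} if it contains $|U|$ roots. By independence, it cannot contain more. For a saturated set $U$, the restriction of the inequality is a full-support facet of $G[U]$,
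whose roots are the roots contained in $U$. This facet is tame. Setting the variables outside $U$ to zero in \eqref{cert} gives a simple certificate for it, in which each active pair $(v,e)$ with $v\in U$ becomes
the active pair $(v,e\cap U)$. Here $e\cap U\ne\emptyset$, because $v$ lies in a root inside $U$. Theorem~\ref{lower} and Lemma~\ref{upper}(3), applied to $G[U]$, give $|e\cap U|=2$. In other words,
\begin{equation}\label{closed}
e\subseteq U\quad\text{for every active pair }(v,e)\text{ with }v\in U .
\end{equation}

The set $V$ is saturated. Let $U$ be a minimal saturated set. The facet of $G[U]$ is irreducible. So either $U$ is a single node with coefficient $1$, or, by Lemma~\ref{irreducible}, $G[U]$ is a prime antiweb
$A_{|U|}^{\alpha}$ with coefficients $1/\alpha$. If $U=V$ we are done, so assume that $U\ne V$.

Suppose that a root $S$ meets both $U$ and $V\setminus U$, and evaluate \eqref{cert} at $S\cap U$. The left side is positive. The $\nu$-terms vanish. For each active pair $(v,e)$ with $v\in S\cap U$, the clique $e$
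meets $S$, and so it meets $S\cap U$ by \eqref{closed}. Hence the right side is zero, a contradiction.

Thus no node of $U$ is linked to a node of $V\setminus U$. By Lemma~\ref{upper}(3), $G$ is the complete join of $G[U]$ and $G[V\setminus U]$. The remaining $n-|U|$ roots lie in $V\setminus U$. So this set is
saturated, and the induction hypothesis applies to it.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ be a nearly perfect graph with a full-support facet $a^\top x\le1$. The following are equivalent:
\begin{enumerate}
\item $a^\top x\le 1$ is valid for $\LS_+(G)$;
\item $G$ is a joined antiweb and $a^\top x\le 1$ is its joined antiweb inequality;
\item $G$ is near-bipartite;
\item $G$ is $\LS_+$-perfect.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). The graphs $K_1$, $K_2$ and the odd cycles are joined antiwebs, and their only full-support facets are the clique and odd hole inequalities. For every other $G$, (2) follows from
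Theorems~\ref{simple} and~\ref{tame}, since the facet is tame. We saw in Section~\ref{sec:def} that (2) implies (3). By \eqref{sandwich}, (3) implies (4), and (4) clearly implies (1).
\end{proof}

Applying the theorem to supports, with Remark~\ref{restrict} and \eqref{sandwich}, we obtain:

\begin{corollary}\label{cor:main}
In any graph $G$, a nontrivial facet of $\stab(G)$ with nearly perfect support is valid for $\LS_+(G)$ if and only if it is the joined antiweb inequality of an induced subgraph.
In particular, a nearly perfect graph $G$ is $\LS_+$-perfect if and only if $\stab(G)=\NB(G)$.
\end{corollary}

Our second result makes no assumption on the graph.

\begin{theorem}\label{main2}
Let $G$ be any graph, and let $a^\top x\le1$ be a separating full-support facet of $G$ with $a(V)>5/2$. If it is valid for $\LS_+(G)$, then $G$ is a joined antiweb and the facet is its joined antiweb inequality.
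\end{theorem}

\begin{proof}
As above, we may assume that $G$ is not $K_1$, $K_2$ or an odd cycle. By Theorem~\ref{simple}, the facet has a simple certificate, so $P(a)\le2\Lambda(a)$ by Lemma~\ref{upper}. By Lemma~\ref{hajnal} the facet is tame,
and Theorem~\ref{tame} applies.
\end{proof}

\section{Results concerning the $\LS_+$-operator}\label{sec:LS}

This section proves Theorem~\ref{simple}. Duality provides an identity with one more kind of term than \eqref{cert}, and we then show that these terms cannot occur.
Throughout, $a^\top x\le1$ is a full-support facet of $G$.

\subsection{Certificates of validity}

Let $\cQ$ be the space of functions on the stable sets of $G$ given by polynomials of degree at most two. It has a basis consisting of $1$, the $x_v$, and the $x_ux_v$ with $u,v$ distinct and nonadjacent.
The treatment of the squares in the next proof follows the argument showing that the nontrivial facets of the theta body are clique inequalities \cite{GLS}.

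\begin{lemma}\label{dual}
If the facet is valid for $\LS_+(G)$, then for some $c\in[0,1]$ the function $\ell-c\ell^2\in\cQ$ is a nonnegative combination of functions of the following types, each of which vanishes at all roots:
\begin{enumerate}
\item[(I)] $x_v(1-x(e))$, where $e$ is a small clique of $G\ominus v$;
\item[(II)] $x_ux_v$, where $u,v$ are distinct and nonadjacent;
\item[(III)] $(1-x_v)(1-x(e))$, where $e$ is a small clique of $G$.
\end{enumerate}
If $c=1$, this combination is a simple certificate.
\end{lemma}

\begin{proof}
A \emph{product} is a nonzero element of $\cQ$ of the form $gh$, where $g\in\{x_v,1-x_v\}$ for some node $v$, and $h$ is $x_u$ for a node $u$ or $1-x(e)$ for a small clique $e$. Let $\mathcal K$ be the convex cone generated
by the products and by the squares of affine functions. Summation over all stable sets is a linear functional which is positive on each product, and which is positive definite as a quadratic form on affine functions.
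So, along a convergent sequence in $\mathcal K$, the coefficients of the products and the Gram matrices of the sums of squares stay bounded. Hence $\mathcal K$ is closed.

Let $Z$ be a linear functional on $\cQ$ which is nonnegative on $\mathcal K$. With $x_0=1$, the matrix $Y=(Z(x_ix_j))_{i,j\in\{0\}\cup V}$ is positive semidefinite. It satisfies $Y\e_0=\diag(Y)$, and $Y\e_v$ and
$Y(\e_0-\e_v)$ lie in $C(G)$. If $Z(1)>0$, then $(Z(x_v)/Z(1))_{v\in V}\in\LS_+(G)$, and so $Z(\ell)\ge0$. If $Z(1)=0$, then $Y\e_0=0$ and $Z(\ell)=0$. By the separation theorem, $\ell\in\mathcal K$.

Write $\ell$ as a sum of squares of affine functions and positive multiples of products. Each summand is nonnegative at stable sets, so it vanishes at all roots. By Remark~\ref{span}, the squares add up to $c\ell^2$ for some
$c\ge0$. Using $x_v^2=x_v$, and $x_ux_v=0$ for $uv\in E$, one sees that each product is of type (I), (II) or (III), or equals some $x_v$. The last case does not occur, since $v$ lies in a root. Evaluation at the empty set shows
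that the coefficients of the terms of type (III) add up to $1-c$. So $c\le1$, and no such term is present when $c=1$.
\end{proof}

We will apply linear functionals $Z$ on $\cQ$ to this identity. Since $1-\ell=\sum_va_vx_v$, we have
\begin{equation}\label{test}
Z(\ell-c\ell^2)=(1-c)\,Z(\ell)+c\sum_va_v\,Z(x_v\ell).
\end{equation}

\subsection{Facets of small defect}

The next lemma is known from the theory of the defect of facets (see \cite{LS91,LL}). We include a proof of the form that we need.

\begin{lemma}\label{defect}
Let $\beta$ be a positive integer such that $w=\beta a$ is integral. If $w(V)\le2\beta+1$, then $G$ is $K_1$, $K_2$ or an odd cycle.
\end{lemma}

\begin{proof}
Let $n\ge2$. An isolated node would lie in every root, contrary to Remark~\ref{span}.

We first show that $w(\Gamma(I))\ge w(I)$ for every stable set $I$. Let $I$ be a minimal counterexample, let $S$ be a root meeting $\Gamma(I)$, and let $I'=I\setminus\Gamma(S)$. Then $I'\ne I$, so
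$w(I')\le w(\Gamma(I'))\le w(\Gamma(I)\setminus S)$. Hence $w(I\setminus I')>w(\Gamma(I)\cap S)$. As $I\setminus I'$ is disjoint from $S$, the stable set $(S\setminus\Gamma(I))\cup I$ is heavier than $S$, which is impossible.

For an arbitrary $U\subseteq V$, let $I$ be the set of isolated nodes of $G[U]$. Then $\Gamma(U)$ contains the disjoint sets $U\setminus I$ and $\Gamma(I)$, so $w(\Gamma(U))\ge w(U)$. By Hall's theorem, there is a nonnegative
integral $V\times V$ matrix, supported on the ordered pairs of adjacent nodes, whose row sums and column sums are given by $w$. This matrix is a circulation. Decomposing it into directed cycles, we write $w$ as a sum of
characteristic vectors of edges and of node sets of odd cycles.

The corresponding edge and odd cycle inequalities add up to a valid inequality $w^\top x\le\beta'$, where $\beta'$ is an integer with $\beta\le\beta'\le w(V)/2$. So $\beta'=\beta$, and each summand is tight at all roots.
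By Remark~\ref{span}, each summand is the facet itself. Thus $G=K_2$, or the facet is the inequality of a spanning odd cycle. That cycle has no chord, since a chord would express its inequality as the sum of a shorter odd
cycle inequality and edge inequalities.
\end{proof}

\subsection{Elimination of the terms of type (III)}

In the tame case, the test functional comes from a three-valued subadditive function. The idea is borrowed from the valid functions of Gomory and Johnson \cite{GJ} for group problems.

\begin{proof}[Proof of Theorem~\ref{simple}]
Take the identity of Lemma~\ref{dual}. It suffices to find a linear functional $Z$ on $\cQ$ which is nonnegative on all functions of types (I)--(III) that vanish at all roots, and which satisfies
\begin{equation}\label{goal}
Z(\ell)<0\qquad\text{and}\qquad Z(x_v\ell)\le0\quad(v\in V).
\end{equation}
Indeed, the left side of \eqref{test} is then nonnegative, and this forces $c=1$.

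If $Q=e\cup\{v\}$ is a clique, then $(1-x_v)(1-x(e))=1-x(Q)$. By Remark~\ref{span}, this function vanishes at all roots only if $V=Q$, and the graphs $K_1$, $K_2$, $K_3$ are excluded. So in type (III) we may assume
that $v\notin e$ and that $v$ has a non-neighbour in $e$.

\smallskip
\emph{Case} (1): \emph{the facet is tame.} For $s\in\{0,1\}$, let $\cL_s$ be the set of functions $\cR\to\Z$ which are given by some affine form
\[
k_0+\sum_vk_vx_v\qquad\text{with integer coefficients and}\qquad 2k_0+\sum_vk_v=s .
\]
Then $\cL_0$ is a group, and $\cL_1$ is a coset of $\cL_0$ containing every $x_v$.

The two sets are disjoint. Otherwise, some form with $2k_0+\sum_vk_v=1$ would vanish at all roots. It would equal $k_0\ell$, so $k_0a$ would be integral and $k_0(2-a(V))=1$. This contradicts Lemma~\ref{defect} with
$\beta=|k_0|$. Since $a$ is rational, the same lemma gives $a(V)>2$.

For a function $f:\cR\to\Z$, put
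\[
h(f)=\begin{cases}0&\text{if }f\in\cL_0,\\ 1&\text{if }f\in\cL_1,\\ 1/2&\text{otherwise.}\end{cases}
\]
This function has the following property:
\begin{equation}\label{subadd}
f_1+\dots+f_m\in\cL_1\ \Longrightarrow\ h(f_1)+\dots+h(f_m)\ge1,\ \text{ with equality if }m\le2 .
\end{equation}
Indeed, if the sum were less than $1$, then all the $f_i$ but at most one would lie in $\cL_0$, and none would lie in $\cL_1$. Their sum could then not lie in $\cL_1$. Equality is clear for $m=1$. For $m=2$ it holds because one
summand lies in $\cL_0$ exactly when the other lies in $\cL_1$.

Define $Z(1)=2$, $Z(x_v)=1$, and $Z(x_ux_v)=h(x_ux_v)$ for $u\ne v$, where $x_ux_v$ is restricted to $\cR$. This is consistent for adjacent nodes, as $h(0)=0$. We check that $Z$ is zero on each function of types (I)--(III)
which vanishes at all roots.
\begin{itemize}
\item In type (I), $\sum_{i\in e}x_vx_i=x_v\in\cL_1$ on $\cR$. By \eqref{subadd}, the value is $1-1=0$.
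\item In type (II), the value is $h(0)=0$.
\item In type (III) with $e=\{i\}$, we have $x_vx_i=x_v+x_i-1\in\cL_0$ on $\cR$. The value is $2-2+0=0$.
\item In type (III) with $e=\{i,j\}$, we have $x_vx_i+x_vx_j=x_v+x_i+x_j-1\in\cL_1$ on $\cR$. By \eqref{subadd}, the value is $2-3+1=0$.
\end{itemize}
Moreover, $Z(\ell)=2-a(V)<0$. For a transversal $\pi$ at $v$, we have $\sum_{u\in\pi}x_ux_v=x_v$ on $\cR$. So Lemma~\ref{decomp} and \eqref{subadd} give
\[
\sum_{u\ne v}a_u\,Z(x_ux_v)=\sum_\pi p_\pi\sum_{u\in\pi}h(x_ux_v)\ge\sum_\pi p_\pi=1-a_v .
\]
This says that $Z(x_v\ell)\le0$, and \eqref{goal} holds.

\smallskip
\emph{Case} (2): \emph{the facet is separating and $a(V)>5/2$.} Define $Z(1)=5/2$, $Z(x_v)=1$, and $Z(x_ux_v)=1/2$ for distinct nonadjacent $u,v$. Then $Z$ is nonnegative on types (I) and (II). In type (III), the node $v$ has a
non-neighbour in $e$, so the value is at least $\frac52-3+\frac12=0$. Finally, $Z(\ell)=\frac52-a(V)<0$, and Lemma~\ref{hajnal} gives
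\[
Z(x_v\ell)\le1-a_v-\tfrac12\,a(L(v))\le0 .\qedhere
\]
\end{proof}

\section{Conclusions and further results}\label{sec:concl}

We have determined the facets with nearly perfect support that one round of $\LS_+$ produces. Let us first check that Theorem~\ref{thm:BENT} is a special case. Let $G$ be imperfect, $\fs$-perfect and $\LS_+$-perfect.
By Remark~\ref{fsnp} and Theorem~\ref{main}, $G$ is a joined antiweb. One of its antiwebs $A$ contains a minimally imperfect induced subgraph $W$. The rank inequality of $W$ is a facet \cite{Padberg74}, and each of its sequential
liftings to $G$ must be the joined antiweb inequality. So $W$ contains $|V(W)|$ roots. Since the roots in $A$ are the cyclic intervals of a fixed length $\alpha\ge2$, this forces $W=A$. There is no second antiweb, because
lifting two of its nonadjacent nodes first would give one of them the coefficient $0$.

Theorem~\ref{main} also combines with graph decompositions. A \emph{homogeneous set} is a set $M$ with $2\le|M|<n$ such that each node outside $M$ is adjacent to all or to none of $M$. By a \emph{minimal counterexample} we mean an
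$\LS_+$-perfect graph which has a full-support facet and is not a joined antiweb, and which has no proper induced subgraph with these properties. Every graph violating Conjecture~\ref{conj} contains one as an induced subgraph.

\begin{corollary}\label{minimal}
A minimal counterexample is connected, has no clique cutset and no homogeneous set, and is not nearly perfect.
\end{corollary}

\begin{proof}
Let $G$ be a minimal counterexample, with a full-support facet $a^\top x\le1$. A graph with a full-support facet is connected and has no clique cutset \cite{Chvatal}. By Theorem~\ref{main}, $G$ is not nearly perfect.

Suppose that $M$ is a homogeneous set, and let $m$ be the maximum weight of a stable set in $G[M]$. A root which meets $M$ does so in weight $m$. The traces of the roots span $\R^M$, so $G[M]$ has a full-support facet.
Fix $v\in M$, and let $G'$ arise from $G$ by deleting $M\setminus\{v\}$. Giving $v$ the coefficient $m$ yields a valid inequality for $\stab(G')$. The linear surjection which replaces the coordinates in $M$ by the single coordinate
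$\frac1m\sum_{u\in M}a_ux_u$ maps roots to tight stable sets. So this inequality is a full-support facet of $G'$. By minimality, $G[M]$ and $G'$ are joined antiwebs.

If $v$ belongs to the complete part of $G'$, then $G$ is a joined antiweb. So $v$ lies in a prime antiweb $A=A_k^\alpha$ of $G'$. As $G[M]$ has an edge, $G$ contains the graph $A^+$ obtained from $A$ by adding an adjacent twin of $v$.
By the replication lemma \cite{Lovasz72}, $A^+$ is nearly perfect. Its rank inequality is a full-support facet with $k+\alpha>k+1$ roots. By Theorems~\ref{simple} and~\ref{tame}, this facet is not valid for $\LS_+(A^+)$,
contrary to Remark~\ref{restrict}.
\end{proof}

The \emph{bull} is a triangle with pendant edges at two of its nodes. The \emph{dart} is $K_4$ minus an edge, with a pendant edge at a node of degree three. Brandst\"adt and Mosca \cite{BM} proved that a graph without odd holes
is nearly perfect if it is connected and has no induced dart, or if it has no homogeneous set and no induced bull. Together with Corollary~\ref{minimal}, this gives:

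\begin{corollary}
Conjecture~\ref{conj} holds for the graphs with no induced odd hole or dart, and for the graphs with no induced odd hole or bull.
\end{corollary}

Theorem~\ref{main2} applies to regular structures. A graph with $\alpha\omega+1$ nodes, where $\alpha,\omega\ge2$, is \emph{partitionable} if the deletion of any node leaves a graph that can be partitioned into $\alpha$ cliques of size $\omega$,
and also into $\omega$ stable sets of size $\alpha$.

\begin{corollary}
A partitionable graph is $\LS_+$-perfect if and only if it is an antiweb.
\end{corollary}

\begin{proof}
Antiwebs are near-bipartite, and so $\LS_+$-perfect. Conversely, let $G$ be partitionable and $\LS_+$-perfect. By \cite{BHT}, $G$ has stability number $\alpha$ and clique number $\omega$. It has exactly $n$ maximum stable sets, these are
linearly independent, and each node lies in $\alpha$ of them. So $x(V)/\alpha\le1$ is a facet. It is separating, because the families $\cR_v$ are distinct and have equal size.

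If $\omega=2$, then $G$ is an odd hole by Lemma~\ref{defect}. Otherwise $a(V)>3$, and by Theorem~\ref{main2} the graph $G$ is the complete join of $k$ prime antiwebs $A_{n_i}^\alpha$. Then
$\omega=\sum_i\lfloor n_i/\alpha\rfloor$, so $n\ge\alpha\omega+k$ and $k=1$.
\end{proof}

Conjecture~\ref{conj} remains open in general. By Corollary~\ref{minimal} and the Strong Perfect Graph Theorem \cite{CRST}, a minimal counterexample contains an odd hole or an odd antihole together with a further node that has no neighbour in it.
By Theorem~\ref{main2}, each of its full-support facets has $a(V)\le5/2$ or is not separating.

The hypothesis of Theorem~\ref{lower} cannot simply be dropped. Let $G$ be the complement of the graph formed by a cycle $1,2,\dots,6$ and two adjacent nodes $p$ and $q$, with $p$ joined to $1,2,3,4$ and $q$ joined to $4,5,6,1$.
Then $x(V)/3\le1$ is a facet of $\stab(G)$, with $8$ independent roots and $15$ linked pairs, and $P(a)=30/9<32/9=2\Lambda(a)$. A proof of the full conjecture along these lines would therefore have to use $\LS_+$ in the lower bound as well.

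\begin{thebibliography}{99}

\bibitem{BENT}
S. Bianchi, M. Escalante, G. Nasini and L. Tun\c{c}el,
Lov\'asz-Schrijver SDP-operator, near-perfect graphs and near-bipartite graphs,
\emph{Math. Program.} 162 (2017), 201--223; arXiv:1411.2069.

\bibitem{BENW}
S. Bianchi, M. Escalante, G. Nasini and A. Wagler,
Lov\'asz-Schrijver PSD-operator on claw-free graphs, arXiv:1612.02670.

\bibitem{BHT}
R. G. Bland, H.-C. Huang and L. E. Trotter,
Graphical properties related to minimal imperfection, \emph{Discrete Math.} 27 (1979), 11--22.

\bibitem{BM}
A. Brandst\"adt and R. Mosca,
Maximum weight independent sets in odd-hole-free graphs without dart or without bull, arXiv:1209.2512.

\bibitem{CRST}
M. Chudnovsky, N. Robertson, P. Seymour and R. Thomas,
The strong perfect graph theorem, \emph{Ann. of Math.} 164 (2006), 51--229.

\bibitem{Chvatal}
V. Chv\'atal, On certain polytopes associated with graphs, \emph{J. Combin. Theory Ser. B} 18 (1975), 138--154.

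\bibitem{EN}
M. Escalante and G. Nasini, Lov\'asz and Schrijver $N_+$-relaxation on web graphs,
in: \emph{Combinatorial Optimization (ISCO 2014)}, Lecture Notes in Comput. Sci. 8596, Springer, 2014.

\bibitem{ENW}
M. Escalante, G. Nasini and A. Wagler, Characterizing $N_+$-perfect line graphs, arXiv:1505.04072.

\bibitem{GJ}
R. E. Gomory and E. L. Johnson, Some continuous functions related to corner polyhedra,
\emph{Math. Program.} 3 (1972), 23--85.

\bibitem{GLS}
M. Gr\"otschel, L. Lov\'asz and A. Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem{Hajnal}
A. Hajnal, A theorem on $k$-saturated graphs, \emph{Canad. J. Math.} 17 (1965), 720--724.

\bibitem{Lehman}
A. Lehman, The width-length inequality and degenerate projective planes,
in: \emph{Polyhedral Combinatorics}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 1, AMS, 1990, 101--105.

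\bibitem{LL}
L. Lipt\'ak and L. Lov\'asz, Facets with fixed defect of the stable set polytope, \emph{Math. Program.} 88 (2000), 33--44.

\bibitem{Lovasz72}
L. Lov\'asz, Normal hypergraphs and the perfect graph conjecture, \emph{Discrete Math.} 2 (1972), 253--267.

\bibitem{LS91}
L. Lov\'asz and A. Schrijver, Cones of matrices and set-functions and 0-1 optimization,
\emph{SIAM J. Optim.} 1 (1991), 166--190.

\bibitem{Padberg73}
M. W. Padberg, On the facial structure of set packing polyhedra, \emph{Math. Program.} 5 (1973), 199--215.

\bibitem{Padberg74}
M. W. Padberg, Perfect zero-one matrices, \emph{Math. Program.} 6 (1974), 180--196.

\bibitem{Shepherd}
F. B. Shepherd, Applying Lehman's theorems to packing problems, \emph{Math. Program.} 71 (1995), 353--367.

\bibitem{Wagler}
A. Wagler, On the Lov\'asz-Schrijver PSD-operator on graph classes defined by clique cutsets,
\emph{Discrete Appl. Math.} 308 (2022), 209--219.

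\end{thebibliography}

\end{document}
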